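# Power residue symbols as arithmetic Chern–Simons path integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Kim, Kim, Pappas, Park and Yoo proved a Gaussian path-integral formula for arithmetic linking numbers modulo an odd prime. Their linking numbers depend only on ideal classes. We prove a formula that contains theirs and in which the linking number of two primary prime elements is their $n^2$-th power residue symbol. We evaluate the path integral for every modulus $n$, every number field containing $\mu_n$, and every finite abelian gauge group of exponent dividing $n$ at every quadratic level. We also prove realization theorems for the underlying linking form. These answer a question of Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor.

## 1. Introduction

### 1.1 Known results

Let $n\ge2$, and let $F$ be a number field containing a fixed primitive $n$-th root of unity $\zeta$. Put $\psi(x)=\exp(2\pi\mathrm i x)$. We write fractional ideals additively, as divisors $\xi=\sum\xi_vv\in\mathrm{Div}$.

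For $\alpha\in F^*$, define $\chi_\alpha:G_F\to\frac1n\mathbb Z/\mathbb Z$ by $g(\alpha^{1/n})=\zeta^{n\chi_\alpha(g)}\alpha^{1/n}$. At an unramified prime $v$, the value on Frobenius is written $\chi_\alpha(v)$. At an infinite place, "unramified" means trivial. The everywhere unramified characters form the group $V_F=\mathrm{Hom}(\mathrm{Cl}_F,\frac1n\mathbb Z/\mathbb Z)$. On $V_F$ put

$$d\chi_\beta=[\tfrac1n\operatorname{div}\beta]\in \mathrm{Cl}_F/n,\qquad B(\chi,\chi')=\chi(d\chi').$$

We call $B=B_F$ the *linking form*. For totally imaginary $F$, the value $B(\chi,\chi)$ is Kim's Chern–Simons invariant [3], and $d$ is the differential of [1]; see [1, Theorem 4.1, Lemma 4.5] and [2]. Other sign conventions amount to replacing $\zeta$ by $\zeta^{-1}$.

If $\mu_{n^2}\subset F$, then $B$ is symmetric. For divisors $e,e'$ with classes in $\operatorname{Im}d$, one then sets $ht_n(e,e')=(d^{-1}[e])(e')$.

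**Theorem 0** ([1, Theorem 1.1]). *Let $n=p$ be an odd prime and $\mu_{p^2}\subset F$. Let $a=\dim V_F$ and $b=\dim\ker d$, and let $\bar d:V_F/\ker d\to\operatorname{Im}d$ be the induced map. If $[e]\in\operatorname{Im}d$, then*

$$\sum_{\chi\in V_F}\psi\big(B(\chi,\chi)+\chi(e)\big)=p^{\frac{a+b}2}\Big(\frac{\det\bar d}p\Big)\mathrm i^{\frac{(a-b)(p-1)^2}4}\,\psi\big(-\tfrac14ht_p(e,e)\big).$$

Both sides depend only on $[e]\in\mathrm{Cl}_F/p$. So principal primes have linking number zero, and the same holds for the variant in [1, Corollary 3.11]. The formula therefore misses the basic linking number of arithmetic topology, the power residue symbol of two prime elements [14].

The closest later results that I know are these.

- The theory with boundary is developed in [3, 4]. For gauge group $\mathbb Z/p$ and $\mu_{p^2}\subset F$, its entanglement entropy is computed in [5]. The authors remark that the expected linking numbers do not appear.
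- Partition functions without insertions are computed for $n=2$ and certain real quadratic fields in [6, 7]. The related BF theory is treated in [8, 9], and dualities between gauge groups in [10].
- The form $B$ is studied in [11, 12, 13]. The distributions proposed there are conjectural for number fields.
- Fields with $B(\chi,\chi)\ne0$ are constructed for all $n$ in [2], always with $n\mid[F:\mathbb Q]$. Remark 1.14 of [2] asks for examples with $n$ prime and $n\nmid[F:\mathbb Q]$.

### 1.2 The main formula

Call a finite prime $v$ *admissible* if $\mu_{n^2}\subset F_v$. Fix a *framing*: a uniformizer $\varpi_v$ at each finite prime, and an $n$-th root $\eta_v\in F_v$ of $\zeta$ at each admissible prime. If $\mu_{n^2}\subset F$, all finite primes are admissible. In that case we take every $\eta_v$ equal to one $\eta\in F$, which we identify with $\psi(1/n^2)$.

At an admissible $v$, let $H_v$ be the additive Hilbert symbol of order $n^2$:

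$$\mathrm{rec}_v(\beta)(\alpha^{1/n^2})=\eta_v^{\,n^2H_v(\alpha,\beta)}\alpha^{1/n^2},\qquad H_v(\alpha,\beta)\in\tfrac1{n^2}\mathbb Z/\mathbb Z .$$

With $u$ denoting a unit of $F_v$, put

$$\lambda_v(\varpi_v^ju)=H_v(u,\varpi_v),\qquad \mathcal A_v=\{\varpi_v^ju:\ j\in\mathbb Z,\ \chi_u\text{ unramified}\}.$$

If $v\nmid n$, then $\mathcal A_v=F_v^*$, and $\lambda_v(u)$ is the $n^2$-th power residue symbol of $u$, written additively. At every non-admissible or infinite place, put $\mathcal A_v=\{\alpha:\chi_\alpha\text{ unramified}\}$.

Let $\mathcal A\supset F^{*n}$ be the group of $\alpha\in F^*$ lying in every $\mathcal A_v$. Let $\mathcal D$ be the group of divisors $\xi$ with $n\mid\xi_v$ at all non-admissible $v$. Define a bilinear pairing $\mathcal A\times\mathcal D\to\frac1{n^2}\mathbb Z/\mathbb Z$ by

$$\langle\alpha,\xi\rangle=\sum_{v\text{ admissible}}\xi_v\lambda_v(\alpha)+\sum_{v\text{ not admissible}}\frac{\xi_v}n\,\chi_\alpha(v).$$

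Suppose now that $n$ is odd and $\mu_{n^2}\subset F$, so that $\mathcal D=\mathrm{Div}$. We regard $\operatorname{div}:\mathcal A\to\mathrm{Div}$ as the exterior derivative. Call $\xi$ *null-homologous* if $\xi\equiv\operatorname{div}\beta\pmod{n^2}$ for some $\beta\in\mathcal A$. For null-homologous $\xi,\xi'$, put

$$\mathrm{Lk}(\xi,\xi')=\langle\beta,\xi'\rangle .$$

Our path integral runs over all of $\mathcal A$, with no bound on the ramification:

$$I(\xi)=\sum_{\alpha\in\mathcal A/F^{*n}}\ \mathbb E_{\gamma\in F^*}\,\psi\big(\Phi_\xi(\alpha\gamma^n)\big),\qquad \Phi_\xi(\alpha)=\langle\alpha,\operatorname{div}\alpha\rangle+\langle\alpha,\xi\rangle .$$

We will see that the function of $\gamma$ factors through a finite quotient of $F^*$, so its mean $\mathbb E$ is defined. Only finitely many of these means are nonzero.

**Theorem 1.** *Let $n$ be odd and $\mu_{n^2}\subset F$.*

(i) *The pairing $\mathrm{Lk}$ is well defined and symmetric. For every divisor $\xi$,*

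$$I(\xi)=\begin{cases}I(0)\,\psi\big(-\frac14\mathrm{Lk}(\xi,\xi)\big)&\text{if $\xi$ is null-homologous},\\0&\text{otherwise.}\end{cases}$$

*Here $\frac14$ is the inverse of $4$ modulo $n^2$. Write $V_F/\ker d$ as an orthogonal sum of cyclic groups with generators $y_j$ of order $q_j$, and let $B(y_j,y_j)=u_j/q_j$. Then*

$$I(0)=\sqrt{|V_F|\,|\ker d|}\ \prod_j\Big(\frac{u_j}{q_j}\Big)\mathrm i^{(q_j-1)^2/4}.$$

(ii) *For every divisor $e$, we have $I(ne)=\sum_{\chi\in V_F}\psi(B(\chi,\chi)+\chi(e))$. The divisor $ne$ is null-homologous if and only if $[e]\in\operatorname{Im}d$, and $\mathrm{Lk}(ne,ne')=ht_n(e,e')$.*

(iii) *Let $\pi_1,\dots,\pi_N\in\mathcal A$ generate distinct primes $v_s\nmid n$, framed by $\varpi_{v_s}=\pi_s$. (Every prime element $\pi\equiv1\bmod n^3$ lies in $\mathcal A$.) Then for all integers $c_s$,*

$$\frac{I(\sum_s c_sv_s)}{I(0)}=\prod_{s<t}\Big(\frac{\pi_s}{\pi_t}\Big)_{n^2}^{-c_sc_t/2}.$$

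By (ii), Theorem 0 is the case $n=p$, $\xi=pe$.

### 1.3 All moduli, without the hypothesis on $\mu_{n^2}$

Now let $n\ge2$ and $F\ni\zeta$ be arbitrary. Let $\widetilde V$ be the group of pairs $x=(\chi_\alpha,m)$, where $\alpha\in\mathcal A$, the divisor $m$ is supported on admissible primes, and $\operatorname{div}\alpha\equiv m\pmod n$. The pairs with $m=0$ form $V_F$. We extend the linking form to $\widetilde V$ by

$$B(x,x')=\langle\alpha,\operatorname{div}\alpha'-m'\rangle-\langle\alpha',m\rangle. \tag{1}$$

Section 3 shows that this is well defined, and that it is Kim's action with boundary, trivialized by the framing.

Fix a gauge group $G=\bigoplus_{i=1}^r\frac1{n_i}\mathbb Z/\mathbb Z$ with $n_i\mid n$, and a level $K\in M_r(\mathbb Z)$. Fix tuples of divisors $m=(m_i)$ and $e=(e_i)$, with each $m_i$ supported on admissible primes. Let $\mathcal F(m)$ be the set of $\rho=(\chi_{\alpha_i}):G_F\to G$ such that each $x_i=(\chi_{\alpha_i},m_i)$ lies in $\widetilde V$. Put

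$$S(\rho)=\sum_{i,j}K_{ij}B(x_i,x_j)+\sum_i\langle\alpha_i,ne_i\rangle,\qquad Z(m,e)=\sum_{\rho\in\mathcal F(m)}\psi(S(\rho)).$$

For $y=(y_i)\in V_G=\mathrm{Hom}(\mathrm{Cl}_F,G)$, put

$$q(y)=\sum_{i,j} K_{ij}B(y_i,y_j),\qquad S'_\rho(y)=\sum_{i,j} K_{ij}\big(B(y_i,x_j)+B(x_i,y_j)\big)+\sum_i y_i(e_i).$$

Let $R$ be the radical of the bilinear form $[y,z]=q(y+z)-q(y)-q(z)$.

**Theorem 2.** *There is a homomorphism $w:V_G\to\frac12\mathbb Z/\mathbb Z$ that agrees with $q$ on $R$. Fix one; it is zero if $n$ is odd. Call $\rho\in\mathcal F(m)$ classical if $S'_\rho=w$.*

(i) *If no $\rho$ is classical, then $Z(m,e)=0$. Otherwise, for any classical $\rho$,*

$$Z(m,e)=\omega\sqrt{|V_G|\,|R|}\ \psi(S(\rho)).$$

*Here $\omega$ is the normalized Gauss sum of $q+w$ on $V_G/R$. It is an eighth root of unity independent of $m$ and $e$.*

(ii) *Suppose $\mu_{n^2}\subset F$, and write $\operatorname{div}\alpha_j=m_j+nA_j$. Then $\rho$ is classical if and only if*

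$$\Big(e_i+\sum_j(K_{ij}+K_{ji})A_j\Big)_i=w\quad\text{in }\ \bigoplus_i\mathrm{Cl}_F/n_i=\mathrm{Hom}(V_G,\mathbb Q/\mathbb Z).$$

(iii) *Suppose $\mu_{n^2}\subset F$ and $G=\frac1n\mathbb Z/\mathbb Z$. Take $\pi_s$ and $v_s$ as in Theorem 1(iii). Then for $n$ of either parity and every $K\in\mathbb Z$,*

$$Z\Big(\sum_s c_sv_s,\sum_s c'_sv_s\Big)=Z(0,0)\prod_{s\ne t}\Big(\frac{\pi_s}{\pi_t}\Big)_{n^2}^{c_s(nc'_t-Kc_t)}.$$

### 1.4 Which values occur

Theorem 0 does not say which values $a$, $b$ and $\big(\frac{\det\bar d}p\big)$ can take. The next result controls the whole of $(V_F,B)$.

**Theorem 3.** *Let $n=p$ be prime, let $k\supset\mu_{2p}$ be a number field, and put $b_0=\dim\mathrm{Cl}_k/p$. Every finite-dimensional symmetric bilinear space over $\mathbb F_p$ whose radical has dimension at least $b_0$ is isometric to $(V_F,B)$ for infinitely many finite extensions $F/k$.*

Take $p$ odd and $k=\mathbb Q(\mu_{p^2})$. Then every pair $a\ge b\ge b_0$ occurs in Theorem 0, with either Legendre symbol when $a>b$. If $p$ is regular, then $b_0=0$ by [21, Theorem 10.4]. In that case the set of values of the partition function $I(0)$, over all $F\supset\mu_{p^2}$, is exactly

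$$\{1\}\cup\Big\{\pm\Big(\sqrt{(-1)^{(p-1)/2}p}\Big)^j:\ j\ge1\Big\}.$$

For every odd $p$, all but finitely many of these values occur.

Say that $F$ *realizes* a matrix $M\in M_r(\frac1n\mathbb Z/\mathbb Z)$ if there are $\chi_1,\dots,\chi_r\in V_F$ with $B(\chi_i,\chi_j)=M_{ij}$.

**Theorem 4.** *Let $n\ge2$, let $k\ni\zeta$ be a number field, and put $\nu=[k(\mu_{n^2}):k]$.*

(i) *If $M$ is symmetric and $\ell>r$ is prime to $n$, then infinitely many extensions of $k$ of degree $\ell$ realize $M$.*

(ii) *An arbitrary $M$ is realized by a finite extension of $k$ if and only if $\nu(M-M^{\mathsf T})=0$. The extension can be chosen of degree prime to $n$.*

Take $r=1$ and $\ell=2$. For every odd prime $p$ we obtain infinitely many fields of degree $2(p-1)$ with nonzero Kim invariant modulo $p$. This answers the question in [2, Remark 1.14].

For $k=\mathbb Q(\mu_n)$ we have $\nu=n$, so every matrix occurs. Thus Theorem 2 covers, for every $n$, fields in which the symmetry used in [1] fails.

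**Sources of ideas and scope.** The modulus $n^2$ is suggested by the description of particles with both charge and flux in twisted $\mathbb Z/n$ gauge theory [15]. Local trivializations built from Kummer generators appear in [1, §3] and [5]. As in [1], the final summation is a finite Gauss sum; the new input is the framed pairing and its reciprocity law. Theorem 3 is an analogue of a theorem of Kawauchi and Kojima [16], and its proof uses genus theory in the style of Rédei. Theorem 4 uses specialization of curves, as in [17, 18]. I do not treat non-abelian gauge groups or cubic cocycles, and Theorem 3 leaves open the range $b<b_0$.

## 2. Reciprocity for framed primes

Let $h_v(\alpha,\beta)=\chi_\alpha(\mathrm{rec}_v\beta)$ be the additive Hilbert symbol of order $n$. We use the following standard facts from class field theory (see [19, Ch. XIV]).

- The symbols $h_v$ and $H_v$ are bilinear, antisymmetric and continuous, and $nH_v=h_v$.
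- If $\chi_\alpha$ is unramified at a finite $v$, then $n\mid\operatorname{ord}_v\alpha$ and $h_v(\alpha,\beta)=\operatorname{ord}_v(\beta)\chi_\alpha(v)$.
- For $\alpha,\beta\in F^*$ we have $\sum_vh_v(\alpha,\beta)=0$. The same holds for $H_v$ if $\mu_{n^2}\subset F$.

**Lemma 5.** *Let $v$ be admissible and put $\epsilon_v=H_v(\varpi_v,\varpi_v)$. Then $\gcd(2,n)\,\epsilon_v=0$. For $\alpha,\beta\in\mathcal A_v$ and $\gamma\in F_v^*$,*

$$H_v(\alpha,\beta)=\operatorname{ord}_v(\beta)\lambda_v(\alpha)-\operatorname{ord}_v(\alpha)\lambda_v(\beta)+\operatorname{ord}_v(\alpha)\operatorname{ord}_v(\beta)\,\epsilon_v,\tag{2}$$

$$h_v(\alpha,\gamma)=n\operatorname{ord}_v(\gamma)\lambda_v(\alpha)-n\operatorname{ord}_v(\alpha)\lambda_v(\gamma).\tag{3}$$

*Proof.* The element $\epsilon_v$ is killed by $n^2$, and by $2$ because $H_v$ is antisymmetric.

By bilinearity, (2) reduces to showing $H_v(u,u')=0$ for units $u,u'\in\mathcal A_v$. Kummer theory for the unramified extension of degree $n^2$ gives a unit $u_0$ with $H_v(u_0,\beta)=\operatorname{ord}_v(\beta)/n^2$ for all $\beta$. The character $\chi_{u_0}$ generates the unramified characters of order dividing $n$. Hence $u=u_0^cx^n$ and $u'=u_0^{c'}y^n$ with units $x,y$. Now $u_0$ is orthogonal to all units, and $H_v(x^n,y^n)=0$. This proves (2).

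Formula (3) is the case $\beta=\gamma^n$. ∎

**Lemma 6.** *Let $\alpha,\beta\in\mathcal A$ and $\gamma\in F^*$.*

(a) *For every finite $v$, we have $\langle\alpha,nv\rangle=h_v(\alpha,\varpi_v)$. Hence $\langle\beta,nE\rangle=\chi_\beta(E)$ if $\chi_\beta\in V_F$ and $E\in\mathrm{Div}$. In particular $\langle\gamma^n,nE\rangle=0$.*

(b) $\langle\alpha,\operatorname{div}\gamma^n\rangle=\langle\gamma^n,\operatorname{div}\alpha\rangle$.

(c) *Suppose $\mu_{n^2}\subset F$. If $n$ is odd or $\chi_\beta\in V_F$, then $\langle\alpha,\operatorname{div}\beta\rangle=\langle\beta,\operatorname{div}\alpha\rangle$.*

(d) *For $\xi\in\mathcal D$, the character $\gamma\mapsto\langle\gamma^n,\xi\rangle$ of $F^*$ is zero if and only if $\xi\in n\mathrm{Div}$.*

*Proof.* (a) At an admissible prime, use (3) with $\gamma=\varpi_v$. At other primes this is the definition.

(b) The contribution of a finite $v$ to the difference of the two sides is $h_v(\alpha,\gamma)$. This follows from (3) if $v$ is admissible, and from the unramifiedness of $\chi_\alpha$ otherwise. At infinite places $h_v(\alpha,\gamma)=0$. Now sum over $v$.

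(c) Under either hypothesis the last term of (2) vanishes. All finite primes are admissible and all infinite places are complex. Sum (2) over $v$.

(d) One direction is in (a). If $n\nmid\xi_v$, then $v$ is admissible. Choose $\gamma$ close to $u_0$ at $v$ and close to $1$ at the other primes in the support of $\xi$. Then $\langle\gamma^n,\xi\rangle=\xi_v/n\neq0$. ∎

## 3. The action on ramified fields

We first check that (1) is well defined. Multiplying $\alpha$ by $\gamma^n$ changes it by $\langle\gamma^n,\operatorname{div}\alpha'-m'\rangle$. By Lemma 6(b), multiplying $\alpha'$ by $\gamma^n$ changes it by $\langle\gamma^n,\operatorname{div}\alpha-m\rangle$. Both quantities vanish by Lemma 6(a). So (1) is a bilinear form on $\widetilde V$. By Lemma 6(a) it restricts to the linking form on $V_F$.

The rest of this section identifies (1) with the action of [3, 4]. It is not used later.

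Let $\delta\chi_\alpha\in Z^2(G_F,\mathbb Z)$ be the coboundary of the lift of $\chi_\alpha$ to $[0,1)$. The Chern–Simons cocycle is $z=\zeta^{n\chi_{\alpha'}}\cup\delta\chi_\alpha\in Z^3(G_F,\mu_n)$. At a finite prime $v$, the $\overline F_v^{\,*}$-valued 2-cochains with coboundary $z$, taken modulo coboundaries, form a torsor under $\mathrm{Br}(F_v)=\mathbb Q/\mathbb Z$. Given elements $t_v$ of these torsors and a global cochain $\theta$ with coboundary $z$, Kim's action is $\sum_v(\theta|_v-t_v)$.

We take $\theta=y\cup\delta\chi_\alpha$, where $y^n=\alpha'$. This cochain is trivial at the infinite places.

To define $t_v$, choose $y_v\in\overline F_v^{\,*}$ with coboundary $\zeta^{n\chi_{\alpha'}}$ and with $\operatorname{ord}_v(y_v^n)=m'_v$. Put

$$t_v=[y_v\cup\delta\chi_\alpha]+m_v\lambda_v(y_v^n).$$

Recall that $\mathrm{inv}_v(u\cup\delta\chi_\alpha)=h_v(\alpha,u)$ for $u\in F_v^*$ [19, Ch. XIV, §1]. The element $y_v$ is unique up to a unit $u$ of $F_v$. Such a change alters $t_v$ by $h_v(\alpha,u)+nm_v\lambda_v(u)$, which is zero by (3). So $t_v$ depends only on the local characters, on $m_v$ and $m'_v$, and on the framing. If $m_v=m_v'=0$, then $t_v$ is unramified and unit-valued, so it is the usual unramified trivialization.

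Write $\operatorname{div}\alpha'=m'+nA'$ and take $y_v=y\varpi_v^{-A'_v}$. By Lemma 6(a),

$$\sum_v(\theta|_v-t_v)=\sum_v\big(A'_vh_v(\alpha,\varpi_v)-m_v\lambda_v(\alpha')\big)=\langle\alpha,nA'\rangle-\langle\alpha',m\rangle=B(x,x').$$

## 4. Evaluation of the path integrals

### Proof of Theorem 2

On $R$ the function $q$ is additive, and $2q(y)=[y,y]=0$. If $y=2z\in R$ with $z\in V_G$, then $q(y)=4q(z)=[y,z]=0$. So $q|_R$ defines a linear form on the image of $R$ in $V_G/2V_G$. Any extension of this form gives $w$.

The function $q+w$ is invariant under translation by $R$ and satisfies $(q+w)(jy)=j^2(q+w)(y)$. It therefore defines a nondegenerate quadratic form on $V_G/R$. The Gauss sum of such a form on a finite abelian group of order $N$ is $\sqrt N$ times an eighth root of unity (see [20]). Hence

$$\sum_{y\in V_G}\psi\big(q(y)+w(y)\big)=\omega\sqrt{|V_G||R|}.\tag{4}$$

(i) For $\beta\in\mathcal A$, we have $\chi_\beta\in V_F$ exactly when $\operatorname{div}\beta\in n\mathrm{Div}$. So $\mathcal F(m)$ is empty or a torsor under $V_G$. By bilinearity and Lemma 6(a),

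$$S(\rho+y)=S(\rho)+S'_\rho(y)+q(y),\qquad S'_{\rho+z}=S'_\rho+[z,\cdot\,].\tag{5}$$

If $\rho$ is classical, (4) and (5) give the formula.

Suppose no element of $\mathcal F(m)$ is classical. The characters $[z,\cdot\,]$ are exactly the characters of $V_G$ that vanish on $R$. So by (5), for each $\rho$, the character $S'_\rho-w$ is nonzero on $R$. On $R$ it equals $S'_\rho+q$. Thus the sum of $\psi(S)$ over each orbit $\rho+R$ is zero.

(ii) Let $y=\chi_\beta\in V_F$, and let $x=(\chi_\alpha,m)\in\widetilde V$ with $\operatorname{div}\alpha=m+nA$. By Lemma 6(a) and (c),

$$B(y,x)=\langle\beta,nA\rangle=y(A),\qquad B(x,y)=\langle\alpha,\operatorname{div}\beta\rangle-\langle\beta,m\rangle=y(A).$$

Therefore $S'_\rho(y)=\sum_iy_i\big(e_i+\sum_j(K_{ij}+K_{ji})A_j\big)$.

(iii) Take $\alpha=\prod\pi_s^{c_s}$ and $\rho=\chi_\alpha$. Then $A=0$ and $e$ is principal, so $S'_\rho=0$. By (5), $Z(m,e)=Z(0,0)\psi(S(\rho))$. Since $\lambda_{v_s}(\pi_s)=0$,

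$$S(\rho)=\langle\alpha,ne-Km\rangle=\sum_{s\ne t}c_s(nc'_t-Kc_t)\,\lambda_{v_t}(\pi_s).$$

Finally, $\psi(\lambda_{v_t}(\pi_s))=(\pi_s/\pi_t)_{n^2}$. ∎

### Proof of Theorem 1

(i) Suppose $\xi\equiv\operatorname{div}\beta$ and $\xi'\equiv\operatorname{div}\beta'$ modulo $n^2$. Lemma 6(c) gives $\langle\beta,\xi'\rangle=\langle\beta',\xi\rangle$. So $\mathrm{Lk}$ is well defined and symmetric.

By Lemma 6(a) and (b),

$$\Phi_\xi(\alpha\gamma^n)=\Phi_\xi(\alpha)+\langle\gamma^n,\,2\operatorname{div}\alpha+\xi\rangle .$$

By Lemma 6(d), the mean over $\gamma$ is $\psi(\Phi_\xi(\alpha))$ if $2\operatorname{div}\alpha+\xi\in n\mathrm{Div}$, and zero otherwise.

Since $n$ is odd, we can write $\xi=ne-2m$. The condition on $\alpha$ becomes $\operatorname{div}\alpha\equiv m\pmod n$. Take $G=\frac1n\mathbb Z/\mathbb Z$ and $K=1$. Then $S(\chi_\alpha)=\langle\alpha,\operatorname{div}\alpha-2m+ne\rangle=\Phi_\xi(\alpha)$. Hence only finitely many means are nonzero, and

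$$I(ne-2m)=Z(m,e).\tag{6}$$

By Theorem 2(ii), a character $\chi_\alpha\in\mathcal F(m)$ is classical if and only if $\frac1n(2\operatorname{div}\alpha+\xi)=2A+e$ vanishes in $\mathrm{Cl}_F/n$. In that case $2\operatorname{div}\alpha+\xi\equiv\operatorname{div}\gamma^n\pmod{n^2}$ for some $\gamma$, so $\xi$ is null-homologous. Thus $I(\xi)=0$ if $\xi$ is not null-homologous.

Suppose instead that $\xi\equiv\operatorname{div}\beta\pmod{n^2}$ with $\beta\in\mathcal A$. Put $s=(n^2-1)/2$ and $\alpha=\beta^s$. Then $2\operatorname{div}\alpha+\xi\equiv0\pmod{n^2}$, so $\chi_\alpha$ lies in $\mathcal F(m)$ and is classical. Its action is

$$\Phi_\xi(\alpha)=(s^2+s)\,\mathrm{Lk}(\xi,\xi)=-\tfrac14\mathrm{Lk}(\xi,\xi).$$

Theorem 2(i), with $w=0$, now gives the formula for $I(\xi)$.

The radical $R$ is $\ker d$. A nondegenerate symmetric form on a group of odd order is an orthogonal sum of cyclic forms. The formula for $I(0)$ follows from Gauss's evaluation

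$$\sum_{j\bmod N}\psi(uj^2/N)=\Big(\frac uN\Big)\mathrm i^{(N-1)^2/4}\sqrt N\qquad(N\text{ odd},\ \gcd(u,N)=1).$$

(ii) The first statement is (6) with $m=0$. If $ne\equiv\operatorname{div}\beta\pmod{n^2}$ with $\beta\in\mathcal A$, then $\chi_\beta\in V_F$ and $d\chi_\beta=[e]$. Conversely, if $d\chi_\beta=[e]$, this congruence holds after multiplying $\beta$ by an $n$-th power. By Lemma 6(a), $\mathrm{Lk}(ne,ne')=\chi_\beta(e')=ht_n(e,e')$.

(iii) We have $\mathrm{Lk}(v_s,v_t)=\lambda_{v_t}(\pi_s)$, which is zero for $s=t$. Now apply (i). For the parenthetical claim, Hensel's lemma shows that $\pi\equiv1\bmod n^3$ is an $n$-th power at each $v\mid n$. ∎

## 5. Proof of Theorem 3

Identify $\frac1p\mathbb Z/\mathbb Z$ with $\mathbb F_p$, and $\beta\in k^*/k^{*p}$ with $\chi_\beta$. The field $k$ is totally imaginary, and $-1\in k^{*p}$. Put

$$U=\{u\in k^*/k^{*p}:\operatorname{div}u\in p\,\mathrm{Div}\}.$$

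This group is an extension of $\mathrm{Cl}_k[p]$ by $\mathcal O_k^*/\mathcal O_k^{*p}$, so $\dim U=b_0+[k:\mathbb Q]/2$.

Let $b\ge b_0$ be the dimension of the radical of the given space. Assume first that $b\le\dim U$. We construct infinitely many suitable cyclic extensions of degree $p$. Write the given space as the orthogonal sum of a zero form of dimension $b_0$ and a form with symmetric $r\times r$ matrix $M$.

**Step 1: the primes $v_i$.** By Dirichlet's theorem for ray classes, choose successively distinct primes $v_j=(\pi_j)$ with $\pi_j\equiv1\bmod p^3$ and $\chi_{\pi_j}(v_i)=M_{ji}$ for $i<j$. Hilbert reciprocity gives $\chi_{\pi_i}(v_j)=\chi_{\pi_j}(v_i)$. So $\chi_{\pi_i}(v_j)=M_{ij}$ for all $i\neq j$.

Let $W=V_k\oplus\bigoplus_i\mathbb F_p\pi_i$. Give it the symmetric form $\Lambda$ that has $V_k$ in its radical and matrix $M$ on the $\pi_i$. Then $(W,\Lambda)$ is isometric to the given space. Let $R$ be its radical.

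**Step 2: auxiliary primes.** There are linear forms $\phi_1,\dots,\phi_b$ on $R+U$ that are independent on $R$ and independent on $U$. To see this, choose $U'\subset U$ of dimension $b$ containing $R\cap U$. Choose isomorphisms $R\to\mathbb F_p^b$ and $U'\to\mathbb F_p^b$ that agree on $R\cap U$. Glue them and extend to $R+U$.

By Kummer theory and Chebotarev's theorem, choose new distinct primes $\mathfrak q_j\nmid p$ with $\chi_\beta(\mathfrak q_j)=\phi_j(\beta)$ for all $\beta\in R+U$. Put $T=\{v_1,\dots,v_r,\mathfrak q_1,\dots,\mathfrak q_b\}$.

We claim that every $\chi_\beta$ unramified outside $T$ lies in $W$. After dividing $\beta$ by powers of the $\pi_i$, we may assume that $\chi_\beta$ is unramified outside the $\mathfrak q_j$. For $u\in U$, Hilbert reciprocity then gives $\sum_j\operatorname{ord}_{\mathfrak q_j}(\beta)\phi_j(u)=0$. By independence, all these valuations are divisible by $p$. So $\chi_\beta\in V_k$, which proves the claim.

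**Step 3: the field.** Choose $\theta\in k^*$ that is a $p$-th power at the primes above $p$ and satisfies

$$\operatorname{div}\theta=v_*+\sum_{v\in T}v,\qquad h_{v_i}(\pi_i,\theta)=M_{ii},$$

where $v_*\nmid p$ is a new prime. To find it, first meet the local conditions at $T$ and above $p$ with an element $\theta_0$. This is possible because $h_{v_i}(\pi_i,\cdot)$ is surjective on units. Then choose $v_*$ in the ray class of $\operatorname{div}\theta_0-\sum_{v\in T}v$, for a sufficiently deep modulus supported at these primes. There are infinitely many choices of $v_*$.

Let $F=k(\theta^{1/p})$, with Galois group $\langle\sigma\rangle$. It is ramified exactly at $T\cup\{v_*\}$. For $v\in T$, let $\mathfrak P_v$ be the prime of $F$ above $v$.

**Step 4: restriction is an isomorphism $W\to V_F^\sigma$.** At each $\mathfrak P_v$, elements of $k^*$ have valuation divisible by $p$, and the residue characteristic is not $p$. So restriction maps $W$ into $V_F^\sigma$. It is injective because $\theta\notin W$.

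A nonzero $\chi\in V_F^\sigma$ cuts out a field $L$ that is Galois of degree $p^2$ over $k$, hence abelian. The inertia group at $v_*$ is a complement to $\mathrm{Gal}(L/F)$. Extend $\chi$ by zero on this complement. The result is a character of $G_k$ unramified outside $T$, so it lies in $W$ by Step 2.

**Step 5: this isomorphism is an isometry.** The element $\theta^{1/p}$ is a uniformizer at $\mathfrak P_v$ and has norm $\pm\theta$. By norm compatibility of the reciprocity map,

$$(\chi_\beta|_F)(\mathfrak P_v)=h_v(\beta,\theta)\qquad(\beta\in W,\ v\in T).\tag{7}$$

For $v=v_j$, the right side equals $\Lambda(\beta,\pi_j)$. For $\beta=\pi_i$ this holds by Steps 1 and 3. For $\beta\in V_k$ both sides vanish, since $v_j$ is principal. As $\operatorname{div}_F\pi_j=p\,\mathfrak P_{v_j}$, we get $B_F(\beta,\pi_j)=\Lambda(\beta,\pi_j)$.

Represent an element of $V_k$ by $\gamma$ with $\operatorname{div}\gamma=pE$ and $E$ prime to $T$. The extension of $E$ to $F$ has norm $pE$. So $B_F(\beta,\gamma)=\chi_\beta(pE)=0=\Lambda(\beta,\gamma)$.

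**Step 6: $V_F=V_F^\sigma$.** Let $Y\subset V_F$ consist of the characters that vanish on $\mathfrak P_v$ for all $v\in T$. This subspace is $\sigma$-stable.

Suppose $\beta\in W$ restricts to an element of $Y$. Applying (7) at the $v_j$ gives $\beta\in R$. Applying (7) at the $\mathfrak q_j$ then gives $\phi_j(\beta)=0$ for all $j$, so $\beta=0$. Thus $Y^\sigma=0$. A $p$-group acting on a nonzero finite $\mathbb F_p$-space has a nonzero fixed vector, so $Y=0$.

Each $\mathfrak P_v$ is fixed by $\sigma$. Hence $\sigma\chi-\chi\in Y=0$ for every $\chi\in V_F$. Therefore $(V_F,B)\cong(W,\Lambda)$.

**Step 7: removing the bound on $b$.** Apply the case just proved to the zero form of dimension $b_0$. This replaces $k$ by a field of $p$ times the degree with the same $b_0$. After enough repetitions, $b\le\dim U$. ∎

## 6. Proof of Theorem 4

### 6.1 A specialization lemma

Let $C/k$ be a smooth, projective, geometrically connected curve with distinct rational points $O,P_1,\dots,P_N$. Let $t\in k(C)$ have polar divisor $\ell O$ and a simple zero at each $P_s$; other zeros are allowed. Let $f_1,\dots,f_r\in k(C)^*$ satisfy

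$$f_i(O)=1,\qquad\operatorname{div}f_i=n\sum_sD_{is}P_s\qquad(D_{is}\in\mathbb Z).$$

Put $u_{is}=(f_it^{-nD_{is}})(P_s)\in k^*$ and $\tau_{ij}=\prod_su_{is}^{D_{js}}$. This is the usual expression for the Tate–Lichtenbaum pairing.

**Lemma 7.** *Let $v_0$ be a principal prime of $k$. For all but finitely many primes $\mathfrak c$ of $k$, there are an extension $F/k$ of degree $\ell$, totally ramified at $v_0$, and elements $\alpha_i\in F^*$ such that*

$$N_{F/k}\alpha_i=1,\qquad\chi_{\alpha_i}\in V_F,\qquad B_F(\chi_{\alpha_i},\chi_{\alpha_j})=\chi_{\tau_{ij}}(\mathfrak c).$$

*Proof.* Let $z$ be a uniformizer at $O$. Scale $t$ so that $(tz^\ell)(O)=1$. This changes the $u_{is}$ only by $n$-th powers.

Choose a finite set $\Sigma$ of places containing $v_0$ and all places dividing $n\infty$. Take it large enough that the following hold.

- The ring $\mathcal O_\Sigma$ of $\Sigma$-integers is a principal ideal domain.
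- The curve $C$ has a smooth projective model $\mathcal C/\mathcal O_\Sigma$, and $t:\mathcal C\to\mathbb P^1$ is finite and flat.
- The closures $\mathcal P_s$ of the $P_s$ are disjoint, and $t$ is étale along them.
- On $\mathcal C$ we have $\operatorname{div}f_i=n\sum_s D_{is}\mathcal P_s$.

For $\mathfrak c\notin\Sigma$, choose a generator $c$ of $\mathfrak c\mathcal O_\Sigma$. Since $v_0$ is principal, we may assume $\operatorname{ord}_{v_0}c\equiv1\pmod\ell$. By the product formula and the $\Sigma$-unit theorem, we can multiply $c$ by the $\ell$-th power of a $\Sigma$-unit so that

$$\log|c|_v=|\Sigma|^{-1}\log N\mathfrak c+O(1)\qquad(v\in\Sigma).$$

Thus $c\to\infty$ at every place of $\Sigma$ as $N\mathfrak c\to\infty$. Choose $Q\in C(\bar k)$ with $t(Q)=c$. Put $F=k(Q)$ and $\alpha_i=f_i(Q)$.

*Places above $\Sigma$.* Let $g\in k(C)$ be regular at $O$. Since $O$ is the only pole of $t$, the characteristic polynomial of $g$ over $k(t)$ specializes at $t=\infty$ to $(X-g(O))^\ell$. So $g(Q)\to g(O)$ at every place above $\Sigma$ as $N\mathfrak c\to\infty$.

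Take $N\mathfrak c$ large. With $g=f_i$, we find that $\alpha_i$ is a local $n$-th power at all places above $\Sigma$, and a unit at the finite ones. With $g=tz^\ell$, we find that $cz(Q)^\ell$ is a unit above $v_0$. So $\ell$ divides each ramification index above $v_0$. As $[F:k]\le\ell$, the extension has degree $\ell$ and is totally ramified at $v_0$.

The norm of $f_i$ to $k(t)$ has divisor zero and value $1$ at infinity. Hence $N_{F/k}\alpha_i=1$.

*Other places.* The subscheme $t=c$ of $\mathcal C$ is the spectrum of an $\mathcal O_\Sigma$-order in $F$. It meets $\mathcal P_s$ only in the point of $\mathcal P_s$ above $\mathfrak c$, and it is étale over $\mathcal O_\Sigma$ there. That point therefore gives a prime $\mathfrak P_s$ of $F$ that is unramified and of residue degree one over $\mathfrak c$.

Near $\mathcal P_s$, the function $t$ is a local equation for $\mathcal P_s$. So $\alpha_ic^{-nD_{is}}$ is a unit at $\mathfrak P_s$, congruent to $u_{is}$. At all remaining primes $\alpha_i$ is a unit. It follows that

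$$\operatorname{div}\alpha_i=n\sum_sD_{is}\mathfrak P_s,\qquad\chi_{\alpha_i}\in V_F,\qquad\chi_{\alpha_i}(\mathfrak P_s)=\chi_{u_{is}}(\mathfrak c).$$

This gives the stated value of $B_F$. ∎

### 6.2 Symmetric matrices

Padding $M$ with zeros, we may assume $r=\ell-1$. For $0\le i<j\le r$, choose distinct primes $\mathfrak r_{ij}\nmid n$ of norm at least $\ell$. By the Chinese remainder theorem, choose $a_0,\dots,a_r\in\mathcal O_k$ such that, at each $\mathfrak r_{ij}$, the difference $a_j-a_i$ has valuation one and the differences of all other pairs are units.

Let $C$ be the smooth projective model of

$$y^n=\prod_{i=0}^{r}(x-a_i).$$

Since $\gcd(\ell,n)=1$, it has one point $O$ at infinity, and this point is rational. Apply Lemma 7 with

$$t=y,\qquad P_j=(a_j,0)\quad(0\le j\le r),\qquad f_i=\frac{x-a_i}{x-a_0}\quad(1\le i\le r).$$

Here $\operatorname{div}f_i=n(P_i-P_0)$.

The leading coefficient of $x-a_i$ at $P_j$, with respect to $y$, is $a_j-a_i$ if $j\ne i$. It is $\prod_{h\ne i}(a_i-a_h)^{-1}$ if $j=i$. Let $L_{ij}$ be the value at $\mathfrak c$ of the Kummer character of this coefficient. If $\chi_{-1}(\mathfrak c)=0$, then $L$ is symmetric with zero row sums.

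Every symmetric matrix with zero row sums arises in this way for infinitely many $\mathfrak c$. Indeed, consider the Kummer extension generated by the $n$-th roots of $-1$ and of the differences. Inertia at $\mathfrak r_{ij}$ acts on $(a_j-a_i)^{1/n}$ through all of $\mu_n$ and fixes the other generators. So Chebotarev's theorem lets us prescribe all $L_{ij}$ with $i<j$, while keeping $\chi_{-1}(\mathfrak c)=0$.

The matrix realized in Lemma 7 has entries $L_{ij}-L_{i0}-L_{0j}+L_{00}$. This is the Gram matrix of $L$ on the vectors $\varepsilon_i-\varepsilon_0$, where $(\varepsilon_i)$ is the standard basis of $(\mathbb Z/n)^\ell$. Since $\ell$ is invertible modulo $n$, these vectors together with $\sum\varepsilon_i$ form a basis. Choose $L$ to have $\sum\varepsilon_i$ in its radical and Gram matrix $M$ on the $\varepsilon_i-\varepsilon_0$.

Then $F$ realizes $M$. Varying $v_0$ gives infinitely many fields. This proves (i).

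### 6.3 Arbitrary matrices

Let $F'/F$ be finite, with $\chi_\alpha\in V_F$ and $\chi_\beta\in V_{F'}$. Compatibility of the Artin map with norm and transfer gives

$$B_{F'}(\chi_\alpha,\chi_\beta)=B_F(\chi_\alpha,\chi_{N\beta}),\qquad B_{F'}(\chi_\beta,\chi_\alpha)=B_F(\chi_{N\beta},\chi_\alpha),\tag{8}$$

where $N=N_{F'/F}$. In particular, restriction multiplies the linking form by $[F':F]$.

**Necessity.** Suppose $F\supset k$ realizes $M$, and put $F'=F(\mu_{n^2})$. The degree $[F':F]$ divides $\nu$, and $B_{F'}$ is symmetric by Lemma 6(c). So $\nu(M-M^{\mathsf T})=0$.

**Reduction of sufficiency.** Call $M$ *good* if every extension $k'/k$ of degree prime to $n$ has an extension $F$ of degree $\equiv1\pmod n$ that realizes $M$ by characters $\chi_{\alpha_i}$ with $N_{F/k'}\alpha_i=1$. Symmetric matrices are good by §6.2.

Sums of good matrices are good. Indeed, realize $M_1$ by elements $\alpha_i$ in $F_1/k'$, and then $M_2$ by elements $\beta_i$ in $F_2/F_1$. By (8) the cross terms vanish, so the elements $\alpha_i\beta_i$ realize $M_1+M_2$. Their norms to $k'$ are $1$.

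Padding by zero rows and columns also preserves goodness. So it suffices to find good $2\times2$ matrices for which $M_{21}-M_{12}$ is any prescribed element of $\frac1\nu\mathbb Z/\mathbb Z$.

**A curve that supplies the asymmetry.** Put

$$P(x,y)=(x-1)^n(y-1)^n+y^n\big((x-\zeta)^n-(x-1)^n\big).$$

Let $C_\kappa\subset\mathbb P^1\times\mathbb P^1$ be the curve $P(x,y)=\kappa xy$, of bidegree $(n,n)$. It meets each of the lines $x=0$, $x=\infty$, $y=0$, $y=\infty$ in a single point, with multiplicity $n$. These points are, respectively,

$$P_1=(0,1),\quad P_2=(\infty,1),\quad P_3=(1,0),\quad P_4=(\zeta,\infty).$$

The curve is smooth for all but finitely many $\kappa$. On $\mathbb G_m^2$, this is generic smoothness of the function $P/xy$. At the four points, consider the derivative of the local equation in the direction transverse to the line. At $P_1$ and $P_3$ it is a constant minus $\kappa$. At $P_2$ and $P_4$ it is $n(1-\zeta)$ and $-n(\zeta-1)^n$ respectively if $n>2$, and it is nonconstant in $\kappa$ if $n=2$.

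The nonconstant function $P/xy$ takes infinitely many values on $(k^*)^2$. So we can choose $\kappa\in k$ such that $C=C_\kappa$ is smooth and has a point $O\in(k^*)^2$. As an ample divisor on a surface, $C$ is geometrically connected.

Put $f_1=x/x(O)$ and $f_2=y/y(O)$. Their divisors are $n(P_1-P_2)$ and $n(P_3-P_4)$. By Riemann–Roch, a function $t$ as in §6.1 exists for every large $\ell$; take $\ell\equiv1\pmod n$. Then

$$\tau_{12}=\frac{x(P_3)}{x(P_4)}=\zeta^{-1},\qquad\tau_{21}=\frac{y(P_1)}{y(P_2)}=1.$$

Lemma 7 over $k'$ therefore produces matrices $M'$ with $M'_{21}-M'_{12}=\chi_\zeta(\mathfrak c)$.

Since $k(\mu_{n^2})=k(\zeta^{1/n})$, the character $\chi_\zeta$ has order $\nu$ over $k$. It has the same order over $k'$, because $[k':k]$ is prime to $n$. By Chebotarev's theorem, $\chi_\zeta(\mathfrak c)$ takes each value in $\frac1\nu\mathbb Z/\mathbb Z$ infinitely often.

Given a $2\times2$ matrix $M$ with $\nu(M-M^{\mathsf T})=0$, we can thus arrange that $M-M'$ is symmetric. Adding this symmetric matrix by the tower construction above shows that $M$ is good. This proves (ii). ∎
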